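\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\N}{{\cal N}}

\begin{document}
\begin{center}
{\Large\bf CP-odd Higgs couplings in the Kobayashi--Maskawa model:
exact two-loop formfactors and the three-loop coupling to the electron}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The two-loop CP-odd couplings of the Higgs field to quarks and $W$ bosons
are reduced to convergent one-loop integrals of one explicit function, for
any masses, momentum transfer and number of generations. At zero momentum
transfer the integrals are done in closed form. For a 125~GeV Higgs boson
the leading logarithm of the $u$ and $c$ couplings is found with exact
dependence on $m_h$, $m_t$ and $M_W$. The method is then carried one loop
further. Unlike the electron dipole moment, the pseudoscalar
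Higgs--electron coupling does not cancel at three loops. We calculate it
at small momentum transfer for arbitrary quark masses.
\end{abstract}

\section{Introduction}

Six decades after the discovery of CP violation, the Kobayashi--Maskawa
(KM) phase accounts for all its established manifestations in the
laboratory. Its flavor-conserving effects are much harder to calculate than
the flavor-changing ones, because the first diagrams allowed by flavor
counting often cancel. This happens for the electric dipole moments of
quarks at two loops \cite{Shab} and of the electron at three loops
\cite{KhP}. Here we study the corresponding couplings of the Higgs field.

Pospelov \cite{P95} showed that the couplings to quarks and $W$ bosons
survive at two loops. He calculated the Standard Model (SM) formfactors to
logarithmic accuracy at zero momentum transfer $q$. He extended them to
larger $q^2$ by treating the inner loop as a point vertex, which requires a
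quark much heavier than the Higgs and $W$ bosons. The top quark is not that
heavy. More recently, Huang, Morais and Santos \cite{HMS} summed the
two-loop $hWW$ integrands over flavors and estimated the coupling
dimensionally as $10^{-23}$, without integrating. A one-loop $hWW$ term with
the same tensor structure does not involve the KM phase \cite{HTM} and is
not considered here.

The coupling to the electron needs a closed quark loop with four $W$
vertices, hence at least three loops. Such graphs were examined in
Ref.~\cite{CA} with the Higgs momentum set to zero. At that point they
cancel, as we shall see, and the effect seems to be postponed to four
loops. However, a term linear in $q$ becomes a pseudoscalar coupling by the
electron equation of motion. We show that this term is present and
calculate it. We know of no earlier calculation of it.

We work throughout at the quark level, without gluon corrections. Section~2
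isolates the part of the quark line that violates CP. Section~3 contains
the two-loop formfactors, including corrections to two formulae of
Ref.~\cite{P95}. Section~4 treats the electron. The one-loop function on
which the results depend is derived in the Appendix.

\section{Flavor structure of amplitudes}

We use the unitary gauge, where the Higgs field $\chi$ multiplies all
masses by $\phi=1+\sigma$, with $\sigma=\chi/v$ and $v=246$~GeV. The
formfactors are defined by
\be
{\cal L}=\sigma\sum_f c_f\,m_f\,\bar f i\gamma_5 f
+c_W\,\sigma\,\epsilon^{\alpha\mu\beta\nu}
\partial_\alpha W^+_\mu\partial_\beta W^-_\nu ,
\ee
keeping only the parts odd under conjugation of the KM matrix $V$. On shell
the first term equals $c_f\,\partial_\mu\sigma\,\bar f\gamma^\mu P_Lf$,
which is the vertex $-ic_f\sigma\hat qP_L$. Our notation is
\[
w=M_W^2,\qquad r=\frac{m_t^2}{w},\qquad
\kappa=\frac{g^2}{32\pi^2}=\frac{w}{8\pi^2v^2},\qquad
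\int_p=\int\frac{d^4p}{i\pi^2},
\]
with $\hat p=\gamma^\mu p_\mu$, $P_L=(1-\gamma_5)/2$ and
${\rm tr}\,\gamma^\alpha\gamma^\mu\gamma^\beta\gamma^\nu\gamma_5
=-4i\epsilon^{\alpha\mu\beta\nu}$. Divergent intermediate expressions are
regularized dimensionally. Chiral projectors and $i0$ are implicit.

Only left-handed quarks couple to $W$. After the right-handed field is
integrated out, a quark of squared mass $x$ has the propagator
\be
S_x=(A-xC^{-1})^{-1}=(H-x)^{-1}C,\qquad H=CA,
\ee
where $A=i\hat\partial$ and
$C=\phi^{-1}(i\hat\partial+\hat\zeta)\phi^{-1}$. The vector field $\zeta$
couples to right-handed quarks and will be needed only in Section~4. The
loop of $W$ and a quark of squared mass $z$ adds a mass operator $\Sigma_z$
to $A$. In the vacuum,
\be
\Sigma_z=-\kappa\int_k\frac{\gamma^\mu\hat k\gamma^\nu}{k^2-z}
D_{\mu\nu}(p-k)=\hat pF_z(p^2),\qquad
D_{\mu\nu}(l)=\frac{g_{\mu\nu}-l_\mu l_\nu/w}{l^2-w}.
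\label{Sigma}
\ee

Charge conservation forbids two crossed $W$ lines on one quark line. The
CP-odd part of the irreducible two-loop graphs therefore contains the block
\be
G_f=-i\sum_{j,i,j'}J^{fi}_{jj'}\,S_j\Sigma_iS_{j'},\qquad
J^{fi}_{jj'}={\rm Im}\,(V_{fj}V^*_{ij}V_{ij'}V^*_{fj'}).
\label{block}
\ee
Here $f,i$ are up quarks and $j,j'$ are down quarks; we label this case by
$\eta=+1$. In the opposite case, $\eta=-1$, $V$ is replaced by $V^\dagger$.
The weight $J^{fi}_{jj'}$ is antisymmetric in $j,j'$. Its sum over $i$
vanishes, so terms of $\Sigma_z$ independent of $z$ may be dropped.

In an arbitrary background define the reduced mass operator $\Sigma'_z$ by
\be
\Sigma_z=AF_z(H)+\Sigma'_z .
\label{split}
\ee
It vanishes in the vacuum. The first term drops out of (\ref{block}),
because
\be
S_x\,AF_z(H)\,S_y=\frac{HF_z(H)}{(H-x)(H-y)}\,C
\label{sym}
\ee
is symmetric in $x,y$. The idea of expanding the mass operator in functions
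of the squared Dirac operator comes from Ref.~\cite{P94}, where the
background is gluonic. An operator similar to $H$ is used for the one-loop
effective action in Ref.~\cite{GS}.

Thus, to first order in $\sigma$, the Higgs field must enter through
$\Sigma'$, and all other lines are free. The reducible graphs
$\bar\psi\,\Sigma_jS_i\Sigma_{j'}\psi$ cancel. Indeed, the external wave
functions obey $H\psi=m_f^2\psi$ and $\bar\psi AC=m_f^2\bar\psi$. The term
without $\Sigma'$ is then proportional to $F_jF_{j'}$, and the term linear
in $\Sigma'$ is
\[
\frac{m_f^2}{m_f^2-m_i^2}\,\bar\psi
\left[F_j(m_f^2)\Sigma'_{j'}+F_{j'}(m_f^2)\Sigma'_j\right]\psi .
\]
Both are symmetric in $j,j'$, and $i=f$ has zero weight. No counterterms
are needed, since the lower-order amplitudes contain only moduli of the
bare KM elements.

Let the momentum on the line change from $p_1$ to $p_2=p_1+q$, and put
$s_{1,2}=p_{1,2}^2$ and $\delta=s_1-s_2$. The variation of $H$ is
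$-\sigma(\hat p_1+\hat p_2)\hat p_1$. That of $F_z(H)$ has the extra factor
$F_z[s_1,s_2]=(F_z(s_1)-F_z(s_2))/\delta$. If $\sigma\Gamma_z$ is the
one-loop Higgs vertex, then
\be
\begin{split}
\Sigma'_z&=\sigma\left\{\Gamma_z+F_z[s_1,s_2]\,
(s_2\hat p_1+s_1\hat p_2)\right\}\\
&=\sigma\left\{a_z(s_1,s_2)\,\hat p_1+a_z(s_2,s_1)\,\hat p_2\right\}.
\end{split}
\label{defa}
\ee
The function $a_z$, which also depends on $q^2$, is given in (\ref{a}). It
is the finite one-loop amplitude of a flavor-changing Higgs transition
between quarks of squared masses $s_1$ and $s_2$ (cf.\ Ref.~\cite{BG}).

At $q=0$ we have $\Gamma_z=\hat p\,v\partial_vF_z$, so
$2a_z=(v\partial_v+2s\partial_s)F_z$. In $4-2\varepsilon$ dimensions this
is $-2\varepsilon F_z$ by homogeneity. The $z$-dependent pole of $F_z$ is
$-3\kappa z/(2w\varepsilon)$, see (\ref{F}). Hence for every $s$
\be
a_z(s,s)\big|_{q=0}=\frac{3z}{16\pi^2v^2},
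\label{a0}
\ee
which is the constant vertex of Refs.~\cite{WY,P95}.

It remains to sum over flavors. We have
\be
\frac1{(s_2-x)(s_1-y)}-(x\leftrightarrow y)
=\frac{(x-y)\,\delta}{(s_1-x)(s_1-y)(s_2-x)(s_2-y)}.
\label{anti}
\ee
For three generations $J^{fi}_{jj'}=\eta J\epsilon_{fi}\epsilon_{jj'}$,
where $J\simeq3.1\times10^{-5}$ is the Jarlskog invariant and $\epsilon$ is
antisymmetric with $\epsilon_{12}=\epsilon_{23}=\epsilon_{31}=1$. Denote by
$x_j$ the squared masses of the quarks $j$, and set
\[
P(s)=\prod_j(s-x_j),\qquad \Delta=(x_2-x_1)(x_3-x_1)(x_3-x_2).
\]
Since $\sum_{\rm cyc}(x_1-x_2)(s_1-x_3)(s_2-x_3)=-\Delta$, we obtain
\be
G_f=i\eta J\Delta\,\sigma\,\frac{\delta\,\hat X}{P(s_1)P(s_2)},\qquad
X=\bar a_1s_1\,p_2+\bar a_2s_2\,p_1 .
\label{G}
\ee
Here $\bar a=\sum_i\epsilon_{fi}a_i$, $\bar a_1=\bar a(s_1,s_2)$ and
$\bar a_2=\bar a(s_2,s_1)$. For any other number of generations one
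replaces $\eta J\Delta\bar a/[P(s_1)P(s_2)]$, here and below, by
\[
-\frac12\sum_{j,i,j'}\frac{J^{fi}_{jj'}(x_j-x_{j'})\,a_i}
{(s_1-x_j)(s_1-x_{j'})(s_2-x_j)(s_2-x_{j'})}.
\]
No expansion in masses or momenta has been made. Up to logarithms $G_f$
falls as $p^{-8}$, so the remaining integrals converge in four dimensions.

\section{Two-loop formfactors in the KM model}

{\em 1. Arbitrary momentum transfer}\\
Let $k_1$ and $k_2=k_1+q$ be the external momenta, and
$l=k_1-p_1=k_2-p_2$. Closing (\ref{G}) with a $W$ line gives the quark
vertex
\[
-\kappa\int_l\gamma^\mu G_f\gamma^\nu D_{\mu\nu}
=\frac{i\eta J\Delta\sigma}{8\pi^2v^2}\int_l
\frac{\delta\,[(2w-l^2)\hat X+2(lX)\hat l\,]}{(l^2-w)P(s_1)P(s_2)} .
\]
Between on-shell spinors only the component along $q$ is pseudoscalar. To
project on it, put $R_\pm=\bar a_1s_1\pm\bar a_2s_2$ and use
\begin{gather*}
2(lq)=\delta,\qquad 2(Xq)=q^2R_--\delta R_+,\\
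2(lX)=(m_f^2-l^2)R_+-s_1s_2(\bar a_1+\bar a_2).
\end{gather*}
The result is
\be
c_f=\frac{\eta J\Delta}{16\pi^2v^2q^2}\int_l
\frac{\delta^2[(2w-m_f^2)R_++s_1s_2(\bar a_1+\bar a_2)]
-\delta\,q^2(2w-l^2)R_-}{(l^2-w)P(s_1)P(s_2)} .
\label{cf}
\ee

For external $W$ bosons the block is closed by the quark $f$, with the
color factor $N_c=3$. This gives the tensor
$N_c\kappa\int_l{\rm tr}(\hat l\gamma^\mu G_f\gamma^\nu P_L)/(l^2-m_f^2)$.
The parity-odd part of the trace contains
$2i\epsilon^{\alpha\mu\beta\nu}l_\alpha X_\beta$, which is linear in $l$ at
fixed $s_1,s_2$. We may thus replace $l$ there by its projection
$\omega_1k_1+\omega_2k_2$ on the plane of the external momenta:
\be
c_W=2N_c\kappa J\sum_{\eta=\pm1}\eta\Delta\sum_f\int_l
\frac{\delta\,(\omega_1\bar a_1s_1-\omega_2\bar a_2s_2)}
{(l^2-m_f^2)P(s_1)P(s_2)} .
\label{cW}
\ee
Equations (\ref{cf}), (\ref{cW}) and (\ref{a}) are the complete two-loop
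formfactors.

\medskip\noindent{\em 2. Zero momentum transfer}\\
Take $k_1^2=k_2^2=k^2$ and $q\to0$. Then $\delta=-2(pq)$ and
$\omega_1-\omega_2=-\delta/q^2$. Under the integral
$\delta^2/q^2\to4p_\perp^2/3$, where $p_\perp$ is orthogonal to $k$. By
(\ref{a0}) the rest of the integrand is a decreasing rational function
$R(p^2)$ times one propagator. We write
$R(p^2)=\sum_j\Res_{s=x_j}R(s)/(p^2-s)$ and use
\be
\begin{gathered}
\int_p\frac{p_\perp^2/3}{(p^2-s)((k-p)^2-y)}\ \to\
U(k^2;s,y)=-\frac12\int_0^1du\,E\ln E,\\
E=(1-u)s+uy-u(1-u)k^2 .
\end{gathered}
\ee
The omitted terms are linear in $s$ and drop out of the sum of residues.
With
\[
\N=\frac{3J}{128\pi^4v^4},\qquad \bar z_f=\sum_i\epsilon_{fi}m_i^2,
\]
we find, for arbitrary masses,
\begin{align}
c_f(0)&=4\eta\N\bar z_f\Delta\sum_j\Res_{s=x_j}
\frac{s\,(2w+s-m_f^2)\,U(m_f^2;s,w)}{P(s)^2},\label{cf0}\\
c_W(0)&=-8N_c\N w\sum_\eta\eta\Delta\sum_{f,j}\bar z_f\Res_{s=x_j}
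\frac{s\,U(k^2;s,m_f^2)}{P(s)^2}.\label{cW0}
\end{align}

The SM limits are most easily read from the integrals, using
$\int_pR(p^2)=\int_0^\infty t\,dt\,R(-t)$. Put $m_u=m_d=0$. For $\eta=+1$
the momenta $p^2\le O(m_b^2)$ dominate, and the last propagator is
constant. What remains is
\be
I=\Delta_d\int_0^\infty\frac{t\,dt}{(t+m_s^2)^2(t+m_b^2)^2}
\simeq m_s^2\left(\ln\frac{m_b^2}{m_s^2}-2\right).
\ee
For on-shell $W$ bosons we also need
$\sum_f\bar z_f/(w-m_f^2)=-\Delta_u/P_u(w)$; the term $\eta=-1$ is
suppressed by $m_b^4/w^2$. To leading power in the light masses,
\be
\begin{gathered}
c_c=-c_u=-2\N m_t^2I,\qquad c_t=\N m_c^2I\,\frac{r-2}{r-1},\\
c_W=-2N_c\N m_c^2I\,\frac{r^2}{r-1}.
\end{gathered}
\label{up}
\ee
For the down quarks $c_d=-c_s$, $c_b=-(m_s^2/m_b^2)c_s$, and
\be
\begin{split}
c_s&=\N m_b^2m_c^2\int_0^\infty
\frac{m_t^4\,t\,(2w-t)\,dt}{(t+w)(t+m_c^2)^2(t+m_t^2)^2}\\
&\simeq\N m_b^2m_c^2\left[2\ln\frac{m_t^2}{m_c^2}
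-\frac{3r^2\ln r}{(r-1)^2}-\frac{r-4}{r-1}\right].
\end{split}
\ee
The logarithm in $c_c$ agrees with Ref.~\cite{P95}, including its sign. The
logarithm in $c_W$ is larger in magnitude by $N_cr/(r-1)\simeq3.8$, owing
to the color factor and the finite top mass.

For $m_s,m_c,m_b,m_t=0.093,\,1.27,\,4.18,\,173$~GeV these formulae give
$c_c\simeq-6\times10^{-15}$, $c_s\simeq7\times10^{-16}$ and
$c_W\simeq-6\times10^{-18}$. The last value is far above the dimensional
estimate of Ref.~\cite{HMS}, because soft quarks dominate at $q=0$. It
should not be used for Higgs decay.

\medskip\noindent{\em 3. The 125 GeV Higgs boson}\\
Now let $q^2\sim w\sim m_t^2$, and neglect the external quark mass. For
$f=u,c$ the prefactor of (\ref{cf}) is $\Delta_d\simeq m_s^2m_b^4$. If the
masses in $P$ are dropped, the integral diverges logarithmically at
$p_1\to0$ and at $p_2\to0$. The two regions contribute equally. Define
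\[
\alpha=\bar a(0,q^2),\qquad \beta(s)=\bar a(s,0),\qquad h(s)=\beta(s)/s,
\]
and write $\beta,\beta'$ for the values at $s=q^2$. Put $\xi=2(p_1q)$, so
that $\delta=-q^2-\xi$. Through second order in $p_1$ in the numerator, the
integrand of (\ref{cf}) is
\[
-\frac1{wP(s_1)}\left\{h(q^2+\xi)(2w\xi+q^2l^2)\Big(1+\frac{l^2}w\Big)
+\frac{s_1}{q^2}\big[(4w+q^2)\alpha+q^2\beta\big]\right\}.
\]
To this order the angular averages are $\langle\xi\rangle=0$,
$\langle\xi^2\rangle=q^2s_1$, $\langle l^2\rangle=s_1$,
$\langle\xi l^2\rangle=q^2s_1/2$ and $\langle l^4\rangle=0$. The integrand
becomes $-2Ks_1/(q^2P(s_1))$, where
\be
K=\Big(1+\frac{q^2}{4w}\Big)(2\alpha-\beta+q^2\beta')
+\frac{3q^2}{2w}\,\beta .
\label{K}
\ee
The integral of $s_1/P(s_1)$ gives $\ln(|q^2|/m_b^2)$. Therefore
\be
c_c=-c_u=-\frac{Jm_s^2m_b^4}{4\pi^2v^2q^4}
\left[K\ln\frac{|q^2|}{m_b^2}+O(\kappa)\right],
\label{cc}
\ee
with $\bar a=a_{z=m_t^2}-a_{z=0}$ in $K$. The coefficient of the logarithm
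is exact in $q^2$, $m_t$ and $M_W$.

For a very heavy top quark $\bar a$ is constant and
$K=\bar a\,[1+7q^2/(4w)]$. The first term agrees with the Appendix of
Ref.~\cite{P95}. The formula given there for $w\ll|q^2|\ll m_t^2$
corresponds to $-3/4$ in place of our $7/4$.

At $q^2=m_h^2=2.43\,w$ and $r=4.61$, the values listed in our Appendix give
$K\simeq(46+15i)\kappa$. The imaginary part comes from the threshold of a
real $W$ and a light quark, which a point vertex cannot describe. With the
running masses $m_s=0.052$~GeV and $m_b=2.79$~GeV,
\be
|c_c(m_h^2)|\approx4\times10^{-21}
\ee
to logarithmic accuracy.

For $f=d,s$ we have $P(s)\to s^2(s-m_t^2)$, and (\ref{cf}) converges at
$p_{1,2}\to0$. Since $\Delta_u\simeq m_c^2m_t^4$ and
$\bar a\simeq\mp m_b^2\,\partial_za_z|_{z=0}$, it follows that
$c_s=-c_d=\N m_b^2m_c^2\,\Phi(q^2/w,r)$, with $\Phi$ independent of the
light masses. We have not evaluated $\Phi$ at $q^2=m_h^2$. Its prefactor is
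$6\times10^{-18}$ for $m_c=0.62$~GeV. Unless $\Phi$ is accidentally small,
the $d$ and $s$ formfactors of the observed boson thus exceed those of $u$
and $c$, the reverse of the order at $q=0$.

\section{Generalization to three loops: the electron}

We seek the term $-ic_e\sigma(qn)$, where $n^\mu=\bar e\gamma^\mu P_Le$, in
the limit of small $q$ and $m_e$. At three loops the quark loop is joined
to the electron either by one neutral boson or by two $W$ bosons. Higgs
exchange gives only a scalar coupling. The mixing of $\sigma$ with a vector
boson is proportional to $q_\mu$, so the conserved vector current of the
electron does not contribute. This leaves a longitudinal $Z$ coupled to
$n^\mu$, and the $W$ box.

Both can be treated as backgrounds in the vacuum graphs
\be
iS_{\rm eff}=-\frac{N_c}2\sum_\eta\sum_{f,i,j,j'}iJ^{fi}_{jj'}\,
{\rm Tr}\,(S_j\Sigma_iS_{j'}\Sigma_f).
\label{vac}
\ee
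The two values of $\eta$ are the two ways to pair the four $W$ vertices. By
(\ref{sym}) and the cyclicity of the trace, {\em both} mass operators may
be replaced by reduced ones. Each of these vanishes in the vacuum, so one
must carry $\sigma$ and the other $n$. If $\Lambda_f$ is the part of
$\Sigma'_f$ linear in $n$, then
\be
{\cal L}=\frac{N_c}{16\pi^2}\sum_{\eta,f}\int_p{\rm tr}\,(G_f\Lambda_f),
\qquad
G_f=-4i\eta J\Delta\bar a\,\sigma\,\frac{(pq)\,p^2\,\hat p}{P(p^2)^2}
+O(q^2),
\label{Le}
\ee
where the chiral trace is ${\rm tr}\,\hat p\hat n=2(pn)$. The graphs cancel
at $q=0$. For the term linear in $q$ we need $\Lambda_f$ only at zero
electron momenta.

\medskip\noindent{\em 1. Arbitrary quark masses}\\
The electron sources the field $(g/\cos\theta_W)Z_\mu=2n_\mu/v^2$. Being
longitudinal, it can be removed from the $W$ bosons and the left-handed
quarks by a vector phase rotation with the generator
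$T_3-Q\sin^2\theta_W$. It reappears on the right-handed quarks as
$\zeta=-2T_3n/v^2$. Thus $\zeta=-\eta n/v^2$ for the quark inside
$\Sigma_f$, whose propagator changes by $-z\hat\zeta/(k^2-z)^2$. The outer
quarks have the opposite sign, so the subtraction in (\ref{split}) adds
$F_z'(p^2)\,\hat p\hat\zeta\hat p$ with the same $\zeta$.

The box changes the $W$ propagator by $-D\Pi D$, where
\[
\Pi^{\mu\nu}=-\frac{g^2}{2l^2}\,\bar e\gamma^\nu\hat l\gamma^\mu P_Le
\quad(\eta=+1),\qquad
\Pi^{\mu\nu}=\frac{g^2}{2l^2}\,\bar e\gamma^\mu\hat l\gamma^\nu P_Le
\quad(\eta=-1).
\]
In both cases $l_\mu\Pi^{\mu\nu}=l_\mu\Pi^{\nu\mu}=-\eta g^2n^\nu/2$. For
left-handed lines we use
\[
\gamma^\mu\hat k\gamma^\nu\otimes\gamma_\nu\hat l\gamma_\mu
=4\,\hat l\otimes\hat k,\qquad
\gamma^\mu\hat k\gamma^\nu\otimes\gamma_\mu\hat l\gamma_\nu
=4(kl)\,\gamma^\mu\otimes\gamma_\mu .
\]
Adding the $Z$ and box terms gives $\Lambda=-\eta\kappa\hat\lambda/v^2$,
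with $l=p-k$ and
\be
\begin{split}
\hat\lambda={}&\frac{F_z'(p^2)}\kappa\,\hat p\hat n\hat p
-z\int_k\frac{2\hat n+\hat l\hat n\hat l/w}{(k^2-z)^2(l^2-w)}\\
&+2\int_k\frac{4wT_\eta/l^2-\hat l\hat k\hat n-\hat n\hat k\hat l
+(ln)\,\hat l\hat k\hat l/w}{(k^2-z)(l^2-w)^2}.
\end{split}
\label{lam}
\ee
Here $T_+=(kn)\hat l$ and $T_-=(kl)\hat n$. Define a scalar function by
$\hat\lambda|_{n=p}=\lambda_\eta(p^2,z)\,\hat p$. It consists of one-loop
two-point integrals. Since $\hat\lambda$ is a combination of $\hat n$ and
$(pn)\hat p$, we have ${\rm tr}\,\hat p\hat\lambda=2(pn)\lambda_\eta$.
Averaging (\ref{Le}) over directions, we arrive at
\be
c_e(0)=-N_c\kappa\N\sum_{\eta=\pm1}\Delta\int_0^\infty
\frac{t^3\,dt}{\prod_j(t+x_j)^2}\sum_f\bar z_f\,\lambda_\eta(-t,m_f^2).
\label{ce}
\ee
This is the three-loop coupling for arbitrary quark masses. Because
$\sum_f\bar z_f=\sum_f\bar z_fm_f^2=0$, the terms of $\lambda_\eta$ that
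are constant or linear in $z$ cancel. They include all the divergences of
(\ref{lam}), so (\ref{ce}) is finite and independent of the regularization.

\medskip\noindent{\em 2. Standard Model masses}\\
For $\eta=-1$ the flavor sum is of order $m_b^2m_s^2/w$ and the integral
supplies $m_c^2$, up to logarithms. This is smaller by $m_b^2/m_t^2$ than
the term $\eta=+1$, to which we turn. There $t\le O(m_b^2)$, and
\be
\sum_f\bar z_f\lambda_+=m_t^2\,[\lambda_+(-t,m_c^2)-\lambda_+(-t,0)]
-m_c^2\,[\lambda_+(-t,m_t^2)-\lambda_+(-t,0)].
\label{sum}
\ee
In the second bracket $t$ is negligible, and (\ref{lam}) gives
\be
\begin{gathered}
\frac r2\int_0^\infty du\left[\frac{u(4+u)}{(u+r)^2(u+1)}
-\frac{4+8u+u^2}{(u+r)(u+1)^2}\right]-\frac r2=-8Y(r),\\
Y(r)=\frac r8\left[\frac{r-4}{r-1}+\frac{3r\ln r}{(r-1)^2}\right].
\end{gathered}
\ee
The term $-r/2$ is left by dimensional regularization and cancels in
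(\ref{sum}). We have recovered the Inami--Lim function for
$s\bar d\to\ell^+\ell^-$ \cite{IL}, which checks the relative signs in
(\ref{lam}).

The first bracket equals $-8Y(m_c^2/w)\simeq-4m_c^2/w$ at $t=0$, but its
dependence on $t/m_c^2$ must be kept. At order $1/w$ this dependence comes
only from the term with the neutrino propagator $1/l^2$; in the other
terms, contracting the $W$ lines leaves tadpoles. With one Feynman
parameter that term is
\[
\frac4w\int_0^1du\,(1-u)(z+3ut)\ln(z+ut),
\]
up to a function linear in $t$ and $z$. The first bracket is therefore
$-(4m_c^2/w)[1-\psi(t/m_c^2)]$, where
\be
\begin{split}
\psi(y)&=\int_0^1du\,(1-u)
\left[\ln(1+uy)+3uy\ln\Big(1+\frac1{uy}\Big)\right]\\
&=\frac{(1+y)^2(y-1)}{2y^2}\ln(1+y)-\frac y2\ln y+\frac14+\frac1{2y}.
\end{split}
\ee
In the integral containing $\psi$ we may send $m_s\to0$, since $\psi(0)=0$.
Let $L=\ln(m_b^2/m_c^2)$. The Mellin transform of the first form of $\psi$
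gives
\[
\int_0^\infty\frac{\psi(y)\,dy}{y(1+e^{-L}y)^2}
=\int_{{\rm Re}\,\nu=1/2}\frac{d\nu}{2\pi i}\,
\frac{\pi^2(1+2\nu)\,e^{\nu L}}{\nu(\nu+1)(\nu+2)\sin^2\pi\nu}.
\]
The leading power is the residue at $\nu=0$, equal to
$(L^2+L)/4+\pi^2/6-5/8$. Collecting the terms, we obtain for
$m_s\ll m_c\ll m_b\ll M_W$
\be
\begin{split}
c_e(0)=\frac{9J\,m_t^2m_c^2m_s^2}{1024\pi^6v^6}\bigg[
&\frac{3r(r-1-\ln r)}{(r-1)^2}\Big(\ln\frac{m_b^2}{m_s^2}-2\Big)\\
&-L^2-L-\frac{2\pi^2}3+\frac52\bigg].
\end{split}
\label{ceSM}
\ee

The coefficient of $\ln(m_b^2/m_s^2)$ is positive for every $r>0$, and no
other term in the bracket depends on $m_s$. Hence the three-loop coupling
does not vanish identically. For the masses used after (\ref{up}), the
prefactor is $5\times10^{-22}$ and the two lines of the bracket are close
to $+12$ and $-12$. This cancellation is accidental and depends on the
scale at which the masses are taken. We therefore infer only the scale,
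$10^{-21}$, and not the sign.

\section{Conclusions}

The CP-odd Higgs couplings of the KM model are governed by the reduced mass
operator (\ref{split}). At two loops this gives the formfactors (\ref{cf})
and (\ref{cW}) with no heavy-quark or logarithmic approximation, and the
closed forms (\ref{cf0}) and (\ref{cW0}) at $q=0$. For the observed Higgs
boson it gives the exact coefficient (\ref{K}) of the leading logarithm in
the $u$ and $c$ couplings. At three loops both mass operators reduce, and
the electron acquires the coupling (\ref{ce}), (\ref{ceSM}), at an order
where its dipole moment is still zero.

The $d$, $s$, $b$ and $W$ formfactors at $q^2=m_h^2$ are given here only as
explicit integrals. The values at $q=0$ involve momenta down to $m_s$,
where hadronic effects are important and may dominate, as they do for
paramagnetic dipole moments \cite{EGP}. All the couplings are far below
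experimental reach.

\section*{Appendix}

We calculate $a_z$, dropping terms independent of $z$. Put
$E=uw+(1-u)z-u(1-u)s$ and
\begin{gather*}
B(s)=\int_0^1du\Big(\frac1\varepsilon-\ln E\Big),\qquad
b(s)=\int_0^1u\,du\Big(\frac1\varepsilon-\ln E\Big),\\
B_q=\int_0^1du\Big(\frac1\varepsilon-\ln[z-u(1-u)q^2]\Big).
\end{gather*}
For $l_{1,2}=p_{1,2}-k$ we have
\be
\hat l_2\hat k\hat l_1=\hat p_2\hat k\hat p_1
-k^2(\hat p_1+\hat p_2-\hat k).
\label{id}
\ee
Next to the propagator $1/(k^2-z)$ we may replace $k^2$ by $z$, because the
difference does not depend on $z$. Then (\ref{Sigma}) gives
\be
F_z(s)=\frac\kappa w\left[(2w+z+s)\,b(s)-2zB(s)\right].
\label{F}
\ee

When the Higgs field is attached to the inner quark, with momenta
$e_{1,2}=p_{1,2}-l$, the vertex is
\[
\Gamma^{(q)}=\frac{\kappa z}w\int_l
\frac{2w(\hat e_1+\hat e_2)+\hat l(\hat e_1+\hat e_2)\hat l}
{(e_1^2-z)(e_2^2-z)(l^2-w)}.
\]
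Use $\hat l(\hat e_1+\hat e_2)\hat l
=(s_1+s_2-e_1^2-e_2^2)\hat l-l^2(\hat p_1+\hat p_2)$. The three-propagator
part then has the numerator
$w(\hat p_1+\hat p_2)+(s_1+s_2-2z-4w)\hat l$. The remainder adds
$z[b(s_1)-B(s_1)-B_q]$ to the coefficient of $\kappa\hat p_1/w$.

When the Higgs field is attached to the $W$ line, the propagator changes by
$2w\sigma D(l_2)D(l_1)$. After integration
$\hat l_1\hat k\hat l_1+\hat l_2\hat k\hat l_2$ equals
$2\hat l_2\hat k\hat l_1+\hat q\hat k\hat q$. With
$2(l_1l_2)=l_1^2+l_2^2-q^2$ we find
\[
\begin{split}
\Gamma^{(W)}=\frac\kappa w\int_k\frac1{k^2-z}\bigg\{
&\frac{4w^2\hat k+2w\,\hat q\hat k\hat q+(2w+q^2)\,\hat l_2\hat k\hat l_1}
{(l_1^2-w)(l_2^2-w)}\\
&-\frac{\hat l_2\hat k\hat l_1}{l_1^2-w}
-\frac{\hat l_2\hat k\hat l_1}{l_2^2-w}\bigg\}.
\end{split}
\]
By (\ref{id}), the last two terms add $z[B(s_1)+B(s_2)-b(s_1)]-s_2b(s_2)$
to the same coefficient.

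Both three-propagator numerators are now linear in the loop momentum. With
Feynman parameters, that momentum becomes $\alpha_1p_1+\alpha_2p_2$ and the
propagators give $-\int d\alpha/{\cal D}$. Here $\int d\alpha$ is
$\int d\alpha_1d\alpha_2$ over $\alpha_{0,1,2}\ge0$,
$\alpha_0+\alpha_1+\alpha_2=1$, and
\[
{\cal D}(x,y)=(\alpha_1+\alpha_2)x+\alpha_0y-\alpha_0\alpha_1s_1
-\alpha_0\alpha_2s_2-\alpha_1\alpha_2q^2 .
\]
Adding $s_2F_z[s_1,s_2]$ as required by (\ref{defa}), we obtain
\be
\begin{split}
\frac w\kappa\,a_z(s_1,s_2)={}&z\,[B(s_2)-B_q]
+s_2\big\{(2w+z+s_1)\,b[s_1,s_2]-2zB[s_1,s_2]\big\}\\
&-z\int d\alpha\,\frac{w+\alpha_1(s_1+s_2-2z-4w)}{{\cal D}(z,w)}
-\int d\alpha\,\frac{M}{{\cal D}(w,z)},\\
M={}&4w^2\alpha_1+2w(\alpha_1+\alpha_2)(s_1-s_2)-2w\alpha_2q^2\\
&+(2w+q^2)\,[\alpha_2s_2-z(1-\alpha_1)].
\end{split}
\label{a}
\ee
The poles in $\varepsilon$ cancel. As a check, take $q=0$ and $s_1=s_2=s$.
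To first order in $s$ the right side is $(w-s)/2$ for $z=w$ and $-w-s/2$
for $z=0$. The difference is $3w/2$, as (\ref{a0}) requires.

At the points needed in (\ref{K}),
${\cal D}(x,y)=x+\alpha_0(y-x)-u(1-u)q^2$ with $u=\alpha_2$ or $\alpha_1$,
and both integrations are elementary. For $q^2=2.43\,w$ they give, in units
of $\kappa$:
\[
\begin{array}{c|ccc}
z/w&a_z(0,q^2)&a_z(q^2,0)&q^2\,\partial_{s_1}a_z(q^2,0)\\ \hline
4.61&8.53&7.34&-1.55\\
0&0.99+0.43i&-3.49-2.36i&-1.33-7.45i
\end{array}
\]
The differences of the two rows are $\alpha$, $\beta$ and $q^2\beta'$.

\end{document}
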